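\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]%
  {\par\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}
\newcommand\Code[1]{\texttt{#1}}
\newcommand\CC{\mathbb{C}}
\newcommand\cB{\mathcal{B}}
\newcommand\cR{\mathcal{R}}
\newcommand\rd{\mathrm{d}}
\newcommand\Li{\mathop{\mathrm{Li}_2}}
\newcommand\us{\underline{s}}

\begin{document}

\title{One-Loop Helicity Loops: Optimal Sampling and Vectorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We move the entire reduction of a one-loop integrand outside the helicity
loop, leaving a vectorizable weighted sum of numerator values. For a
rank-six hexagon 84 values suffice at any kinematics, compared with 335 for
the OPP method and 210 for tensorial reconstruction. For a massless
$n$-point integral of rank $n$ with generic on- or off-shell legs, we prove
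that the minimum over all sampling algorithms is $n^4/120+O(n^3)$, one tenth
of the OPP count. For generic off-shell legs and rank at most $n-4$ we
determine the minimum exactly.
\end{abstract}

\section{Introduction}

FormCalc 8 \cite{FC8} accelerates one-loop calculations by vectorizing the
loop over helicities. It can evaluate the integrals with the unitarity
method of Ossola, Papadopoulos and Pittau (OPP) \cite{OPP}, which samples a
numerator subroutine. Since the numerator depends on the helicities, the
samples and the fit to them are repeated for every helicity configuration.
Ref.~\cite{FC8} lowers this cost by caching the scalar integrals and by
joining denominators. The repetition itself remains a drawback of integrand
reduction in current programs \cite{MG7}.

Here we ask how little work has to stay inside the loop. The results are:
\begin{itemize}
\item A helicity loop that contains only numerator calls and their weighted
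  sum, with points and weights common to all helicities.

\item An explicit construction of these points and weights for all
  kinematics. From rank five on it needs about $2/5$ of the calls of
  tensorial reconstruction \cite{HORT} (Theorem~\ref{th:rule}).

\item The optimal number of calls, with a lower bound that applies to every
  deterministic sampling algorithm (Theorem~\ref{th:opt}). To our knowledge
  this number had not been determined before.
\end{itemize}
All results are analytic. We report no implementation and no timings.

\section{Sampling Rules for the Helicity Loop}

\subsection{Moving the reduction out of the loop}

Consider $n$ denominators $D_j=(q-x_j)^2-m_j^2$ and write $x_{ij}=x_i-x_j$.
A numerator of rank $r$ belongs to the space $P_r$ of polynomials of degree
at most $r$ in $q\in\CC^4$, which has dimension
$$
M=M(r)=\binom{r+4}{4}.
$$
As usual, the $R_2$ terms from the $(D-4)$-dimensional part of the numerator
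are added separately \cite{R2}. We want the finite part
\begin{equation}
L(N)=\left[\int\frac{\rd^D\bar q}{\mathrm{i}\pi^{D/2}}\,
  \frac{N(q)}{\bar D_1\cdots\bar D_n}\right]_{\varepsilon^0},
\qquad D=4-2\varepsilon,
\end{equation}
where bars denote $D$-dimensional quantities. Pole coefficients, if needed,
are further linear functionals, to which Sect.~\ref{sect:rule} applies
equally.

The functional $L$ lies in the dual space $P_r^*$. Its $M$ components are
the tensor integrals, which do not depend on the helicities and are supplied
by libraries such as Collier \cite{Collier}. Let $\delta_q\in P_r^*$ denote
evaluation at $q$. A \emph{rule with $R$ nodes} is an identity
\begin{equation}
\label{eq:rule}
L=\sum_{k=1}^R w_k\,\delta_{q_k},
\qquad\text{that is,}\qquad
L(N)=\sum_{k=1}^R w_k\,N(q_k)\quad\text{for all }N\in P_r,
\end{equation}
with complex nodes $q_k$ and weights $w_k$. Given a rule, the work at one
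phase-space point is arranged as follows:
\begin{verbatim}
  compute the tensor integrals L
  compute the nodes q(k) and weights w(k) from L
  loop over helicity vectors hel
    loop over k
      amp(hel) += SxH(w(k), Num(q(k), hel))
\end{verbatim}
Here \Code{SxH} is FormCalc's product of a scalar and a helicity vector.
The inner loops contain no cut solutions, subtractions, fits or branches.
They yield each helicity amplitude separately, so they also serve for
loop-squared terms.

With $M$ fixed interpolation nodes, (\ref{eq:rule}) amounts to the tensorial
reconstruction of Heinrich, Ossola, Reiter and Tramontano \cite{HORT}. Our
gain comes from letting the nodes depend on $L$, as in Gaussian quadrature.
Each node then carries five parameters instead of one. Unlike the quadrature
of the full integrand in \cite{Dolz}, this involves no discretization error.

\subsection{Counting samples}

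Let $S_R\subset P_r^*$ be the set of functionals that have a rule with $R$
nodes. It is the image of a polynomial map on $\CC^{5R}$. Its ordinary
closure $\bar S_R$ is therefore an algebraic variety, and
\begin{equation}
\label{eq:dim}
\dim\bar S_R\le 5R.
\end{equation}
Define
$$
s(L)=\min\{R: L\in S_R\},\qquad \us(L)=\min\{R: L\in\bar S_R\}.
$$
Up to the exclusion of nodes at infinity, these are the Waring rank and
border rank of the tensor integral, viewed as a form in five variables. The
link between cubature and Waring decompositions is classical \cite{Reznick}.
A standard adversary argument \cite{TWW} shows that $s$ and $\us$ measure
the cost of all sampling algorithms, including adaptive and nonlinear ones.

\begin{lemma}
\label{lem:query}
Consider deterministic algorithms that know $L$ and access $N\in P_r$ only
through its values. The least worst-case number of calls that yields $L(N)$
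exactly is $s(L)$. If an error $\Delta\|N\|$ is allowed, with $\Delta>0$
sufficiently small, it is $\us(L)$.
\end{lemma}

\begin{proof}
Rules attain both numbers. Conversely, run an algorithm on $N=0$. It calls
the numerator at some points $q_1,\dots,q_R$ and must return zero. Every $N$
that vanishes at these points produces the same run, so
$|L(N)|\le\Delta\|N\|$ for all such $N$. By the Hahn--Banach theorem, $L$
lies within distance $\Delta$ of the span of the $\delta_{q_k}$. For
$\Delta=0$ this gives $R\ge s(L)$. For $\Delta$ below the distance from $L$
to $\bar S_{\us(L)-1}$ it gives $R\ge\us(L)$.
\end{proof}

We use the Alexander--Hirschowitz theorem \cite{AH} in the following form.
Put
\begin{equation}
\label{eq:g}
g=g(r)=\left\lceil M(r)/5\right\rceil,
\qquad\text{except that}\quad g(2)=5,\quad g(3)=8,\quad g(4)=15.
\end{equation}
Then the values and first derivatives at $R$ generic points span $P_r^*$ if
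and only if $R\ge g$.

These functionals span the image of the differential of
$(w_k,q_k)\mapsto\sum_k w_k\delta_{q_k}$ when all $w_k\ne0$. Hence
\begin{equation}
\label{eq:AH}
\bar S_{g-1}\ne P_r^*,\qquad \bar S_g=P_r^*,\qquad
S_g\supset\{Q_0\ne0\}
\end{equation}
for some non-zero polynomial $Q_0$ on $P_r^*$. The last statement holds
because a dense image of a polynomial map contains a Zariski-open set.

\section{A Rule for All Kinematics}
\label{sect:rule}

Fix $g$ generic points $\xi_1,\dots,\xi_g$, in units of a typical momentum
scale. For $\theta=(a_k,v_k)_{k=1}^g$ with $a_k\in\CC$ and $v_k\in\CC^4$,
define $J\theta\in P_r^*$ by
\begin{equation}
\label{eq:J}
(J\theta)(N)=\sum_{k=1}^g\bigl(a_k+v_k^\mu\partial_\mu\bigr)N(\xi_k).
\end{equation}
The map $J$ is onto, so it has a right inverse $J^+$. This matrix depends
only on the rank and can be tabulated once.

If the numerator subroutine also returns one directional derivative, then
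(\ref{eq:J}) with $\theta=J^+L$ already gives $L(N)$ in $g$ calls. For an
ordinary subroutine we replace each derivative by a pair of nodes and
correct the resulting error. The idea is that behind the bound of Blekherman
and Teitler, that the maximal rank is at most twice the generic rank
\cite{BT}. We use it in the form of a perturbed decomposition of zero, as in
\cite{BM}, and turn it into an iteration with a fixed matrix.

\begin{theorem}
\label{th:rule}
Every $L\in P_r^*$ satisfies $\us(L)\le g$ and $s(L)\le2g$. A rule with $2g$
nodes is the limit of an iteration that costs $O(M^2)$ operations per step
and has error at most $C_r2^{-j}\|L\|$ after $j$ steps. Its nodes lie in a
fixed bounded set, and $\sum_k|w_k|\le C_r\|L\|$. The constant $C_r$ does
not depend on the kinematics.
\end{theorem}

\begin{proof}
The bound on $\us$ is part of (\ref{eq:AH}). For the rest, let $L\ne0$ and
set
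$$
\Psi(\theta)=\frac12\sum_{k=1}^g
  \bigl[(1+a_k)\,\delta_{\xi_k+v_k}-(1-a_k)\,\delta_{\xi_k-v_k}\bigr]
  =J\theta+T(\theta).
$$
The polynomial map $\Psi$ is odd, so $T$ contains only terms of degree three
and higher. Use the maximum norm for $\theta$, and choose $0<\beta\le1$ such
that the derivative of $J^+T$ has norm at most $1/2$ on the ball
$\|\theta\|\le\beta$. This choice is independent of $L$. Put
$\omega=\beta/(2\|J^+L\|)$ and iterate
\begin{equation}
\label{eq:iter}
\theta\;\leftarrow\;J^+\bigl(\omega L-T(\theta)\bigr),
\end{equation}
starting from $\theta=0$.

On the ball, each of the two terms on the right has norm at most $\beta/2$.
Thus (\ref{eq:iter}) maps the ball into itself and contracts distances by
$1/2$. Its fixed point satisfies $J\theta=\omega L-T(\theta)$, or
$L=\Psi(\theta)/\omega$. This is a rule with
\begin{equation}
\label{eq:nodes}
q_k^\pm=\xi_k\pm v_k,\qquad w_k^\pm=\pm\frac{1\pm a_k}{2\omega}.
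\end{equation}
The absolute values of the weights sum to at most
$2g/\omega=4g\|J^+L\|/\beta$.

After $j$ steps the error in $\theta$ is at most $2^{-j}\beta$. The error
bound follows because $\Psi$ is Lipschitz on the ball. One step evaluates
$M$ monomials at $2g$ points and multiplies by $J$ and $J^+$, which takes
$O(M^2)$ operations.
\end{proof}

The iteration runs outside the helicity loop and never calls the numerator.
It introduces no Gram determinants, so exceptional kinematics are left
entirely to the tensor-integral library.

\section{The Optimal Number of Samples}
\label{sect:opt}

The count $g$ is optimal for a generic element of $P_r^*$, but this says
nothing yet about Feynman integrals. They depend on only $O(n)$ kinematic
parameters, whereas $P_n^*$ has dimension of order $n^4$. They could
therefore lie in $\bar S_R$ for some much smaller $R$. We show that they do
not, because each box function behaves algebraically like an additional free
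parameter.

Let $n\ge5$, and take all $m_j=0$ until Sect.~\ref{sect:ext}. We treat two
kinds of kinematics $x=(x_1,\dots,x_n)\in X$, each with a family $\cB$ of
$b$ boxes.
\begin{itemize}
\item \emph{Off-shell legs.} Here $X=\CC^{4n}$ and $\cB$ consists of all
  four-element subsets of $\{1,\dots,n\}$, so $b=\binom n4$.

\item \emph{On-shell legs}, $n\ge10$. Here $X$ is the set of polygons with
  $x_{j,j+1}^2=0$ cyclically and $x_{1,n-1}^2\ne0$. The family $\cB$
  consists of the four-element subsets of $\{2,\dots,n-2\}$ with no two
  consecutive indices, so $b=\binom{n-6}4$.
\end{itemize}
In both cases $X$ is irreducible. On shell this holds because $X$ is a
bundle of smooth quadric surfaces, the possible positions of $x_n$, over an
irreducible space of open null chains. The phrase `almost all kinematics'
means all real momenta outside a set of measure zero, in any Euclidean or
physical region.

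\begin{theorem}
\label{th:opt}
The following statements hold for almost all kinematics.
\begin{enumerate}
\item[(a)] For off-shell legs and $r\le n-4$, we have $s(L)=\us(L)=g(r)$.
\item[(b)] For off-shell or on-shell legs and $n-4\le r\le n$,
$$
b/5\;\le\;\us(L)\;\le\;s(L)\;\le\;g(r)+M(r)-b.
$$
In particular, both $s(L)$ and $\us(L)$ equal $n^4/120+O(n^3)$ at rank $n$.
\end{enumerate}
\end{theorem}

\subsection{Quadruple cuts}

For $r\le n$ and generic $x$, the functional $L$ reduces to scalar boxes,
triangles, bubbles and a rational term, with coefficients rational in $x$
\cite{OPP,BDK}. The coefficient of the box $B$ is its quadruple cut
\cite{BCF,OPP},
\begin{equation}
\label{eq:cut}
\ell_B(N)=\frac12\sum_\pm
  \frac{N(q_B^\pm)}{\prod_{j\notin B}D_j(q_B^\pm)},
\end{equation}
where $q_B^\pm$ are the two solutions of $D_i=0$, $i\in B$.

\begin{lemma}
\label{lem:cuts}
For generic $x\in X$, the functionals $\ell_B$, $B\in\cB$, are linearly
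independent on $P_{n-4}$. For off-shell legs they form a basis of
$P_{n-4}^*$.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $M(n-4)=\binom n4$. As $X$ is
irreducible, it suffices to find one point at which the $\ell_B$ are regular
and independent. We take $t$ small and
$$
x_n=0,\qquad x_j=y_j(t)/t,\qquad y_j(t)^2=t\,c_j\qquad(j<n),
$$
where $y_j(t)$ is analytic and $y_j=y_j(0)$ is null. Off shell, the $y_j$
and $c_j$ are generic.

On shell, set $c_1=c_{n-1}=0$ and keep the other $c_j$ generic. Write each
$y_j$ as a product of two spinors. Let consecutive $y_j$ share alternately
the undotted and the dotted spinor, all else being generic, so that
$y_j\cdot y_{j-1}=0$. Since $y_j$ and $y_{j-1}$ are linearly independent,
the implicit function theorem lets us choose the $y_j(t)$ successively with
$(y_j(t)-y_{j-1}(t))^2=0$. Then $x\in X$. Non-consecutive $y_j$ share no
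spinor, so in both cases the $y_i$, $i\in B$, form a basis of $\CC^4$ for
every $B\in\cB$.

The denominators are now
$$
D_n=q^2,\qquad tD_j=h_j+tq^2,\qquad h_j=c_j-2q\cdot y_j(t)\qquad(j<n).
$$
Replace $D_j$ by $tD_j$ for $j<n$, which only rescales each $\ell_B$. We
test the $\ell_B$ on the polynomials
$$
N_{B'}=\prod_{j<n,\;j\notin B'}h_j\;\in\;P_{n-4},\qquad B'\in\cB.
$$

Suppose first that $n\notin B$. Define $u$ and $v$ by $2u\cdot y_i(t)=c_i$
and $2v\cdot y_i(t)=1$ for $i\in B$. The cut equations become
$$
q=u+t\tau v,\qquad \tau=(u+t\tau v)^2.
$$
At $t=0$ the vector $u$ is generic, so $u^2\ne0$ and $h_j(u)\ne0$ for
$j\notin B$. The $y_j$ can be rescaled independently, so generically also
$v^2\ne0$ and $2v\cdot y_j\ne1$ for $j\notin B$.

As $t\to0$, one solution tends to $u$. If $B'\ne B$, then $N_{B'}$ contains
a factor $h_i$ with $i\in B$, which tends to zero there. This solution
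therefore contributes $\delta_{BB'}/(2u^2)$ to $\ell_B(N_{B'})$ in the
limit. The other solution is $q\simeq v/(tv^2)$, where
$$
tD_j\simeq\frac{1-2v\cdot y_j}{tv^2},\qquad D_n\simeq\frac1{t^2v^2}.
$$
The denominator in (\ref{eq:cut}) is then of order $t^{-(n-3)}$ and the
numerator is $O(t^{-(n-4)})$, so this contribution vanishes in the limit.

Suppose next that $n\in B$, which occurs only off shell. The cut is the
intersection of the cone $q^2=0$ with the line on which three of the $h_i$
vanish. For generic data the two solutions have distinct finite limits, at
which no other $h_j$ vanishes. All $\ell_B(N_{B'})$ thus have finite limits.
On this cut $tD_j=h_j$, so $\ell_B(N_{B'})=\delta_{BB'}$ whenever $n\in B'$.

The matrix $\ell_B(N_{B'})$ therefore tends to a triangular matrix with
non-zero diagonal. It is invertible for small $t\ne0$.
\end{proof}

\subsection{Monodromy of the box functions}

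Every $B=\{i,j,k,l\}\in\cB$ is a four-mass box. Up to a sign, its scalar
integral is \cite{UD}
\begin{equation}
\label{eq:box}
\frac1\rho\left[2\Li(z)-2\Li(\bar z)
  +\log(z\bar z)\log\frac{1-z}{1-\bar z}\right],
\qquad
z,\bar z=\frac{A_3+A_1-A_2\pm\rho}{2A_3},
\end{equation}
where
$$
(A_1,A_2,A_3)=(x_{ij}^2x_{kl}^2,\;x_{il}^2x_{jk}^2,\;x_{ik}^2x_{jl}^2),
\qquad
\rho^2=\sum_aA_a^2-2\sum_{a<a'}A_aA_{a'}.
$$
The three-mass triangle has the same form, with
$(A_1,A_2,A_3)=(x_{ij}^2,x_{jk}^2,x_{ik}^2)$. The Laurent coefficients of
all other massless boxes, triangles and bubbles, through $\varepsilon^0$,
consist of rational functions, products of logarithms of rational functions,
and dilogarithms of rational functions \cite{BDK}. Different real regions
correspond to different branches of these expressions.

Let $X^\circ\subset X$ be a smooth Zariski-open set on which all
coefficients are regular, all $\rho$ are non-zero, and the arguments of the
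logarithms and dilogarithms avoid their branch points. Let $\cR$ be the ring
of germs generated by the regular functions on $X^\circ$, the roots $\rho$,
the logarithms that occur, and $\log f$ and $\log(1-f)$ for every
dilogarithm argument $f$. On any branch we then have
\begin{equation}
\label{eq:struct}
L=L_0+\sum_\alpha K_\alpha F_\alpha,
\end{equation}
where the components of $L_0$ lie in $\cR$ and those of $K_\alpha$ are
rational in $x$ and the roots. For a four-mass box or three-mass triangle,
$F_\alpha=\Li(z_\alpha)-\Li(\bar z_\alpha)$. Each remaining $F_\alpha$ is a
dilogarithm of a rational function. For $B\in\cB$ we have
$K_B=\pm2\ell_B/\rho_B$.

Monodromy is a standard tool for proving the independence of polylogarithms
\cite{MPH}. We combine it with the sign changes of the square roots to vary
one box at a time.

\begin{lemma}
\label{lem:mono}
Let $r\le n$ and let $Q$ be a polynomial on $P_r^*$. If $Q(L(x))$ vanishes
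identically near $x_0\in X^\circ$ on some branch, then $Q$ vanishes on the
affine space
$$
\mathcal{A}(x_0)=L(x_0)+\mathrm{span}\{\ell_B(x_0):B\in\cB\}.
$$
\end{lemma}

\begin{proof}
The group $G=\pi_1(X^\circ,x_0)$ acts on germs by analytic continuation and
preserves $\cR$. Let $\chi_\alpha(\gamma)=\pm1$ be the sign that
$\rho_\alpha$ acquires along $\gamma\in G$. For a dilogarithm of a rational
function, put $\chi_\alpha=1$. Two branches of $\Li(f)$ differ by a multiple
of $\log f$ and a constant. Hence
\begin{equation}
\label{eq:act}
\gamma F_\alpha-\chi_\alpha(\gamma)F_\alpha\in\cR.
\end{equation}

Let $G_1$ be the common kernel of the $\chi_\alpha$, and let $G_2$ be the
commutator subgroup of $G_1$. Both are normal in $G$. The group $G_1$ fixes
the roots and shifts the logarithms by constants, so $G_2$ fixes $\cR$
pointwise. The derivatives of $F_\alpha$ lie in $\cR$. Thus $\eta\in G_2$
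acts as
$$
\eta F_\alpha=F_\alpha+\kappa_\alpha(\eta),
$$
with a constant vector $\kappa(\eta)$ that is additive in $\eta$. Let $E$ be
the complex span of these vectors.

Continuing the identity $Q(L)=0$ along $\eta$ gives
\begin{equation}
\label{eq:shift}
Q\Bigl(L(x_0)+\sum_\alpha\kappa_\alpha K_\alpha(x_0)\Bigr)=0
\end{equation}
for $\kappa=\kappa(\eta)$. A polynomial that vanishes on an additive
subgroup vanishes on its complex span. So (\ref{eq:shift}) holds for all
$\kappa\in E$, and it remains to show that $E$ contains the unit vector
belonging to each $B\in\cB$. We do this in three steps.

\smallskip\noindent
\emph{Step 1: $\chi_B\ne\chi_\alpha$ for every $\alpha\ne B$.}
We first note that the four points of $B$ can be chosen generically. On
shell, this is so because two generic points can be joined by a chain of any
number $\ge2$ of null edges. The direction of the first edge can be
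prescribed generically as well.

Choose $i\in B$ such that $\rho_\alpha$ does not involve $x_i$, or any
$i\in B$ if $F_\alpha$ has a rational argument. Starting from a generic
point of $X^\circ$, move $x_i$ alone along $x_i+te$ with $e$ null. Off
shell, take $e$ generic. On shell, write the two edges at $x_i$ as
$\lambda\tilde\lambda$ and $\mu\tilde\mu$ and take $e=\lambda\tilde\mu$.
This vector is orthogonal to both edges, so the polygon stays null. By the
preceding remark, $e$ is again a generic null vector.

The triple $(A_1,A_2,A_3)$ of $B$ now moves along a straight line. Its
direction is generic, since the three products $e\cdot x_{ij}$,
$e\cdot x_{ik}$, $e\cdot x_{il}$ can take arbitrary values for null $e$. The
quadratic form $\rho_B^2$ is non-degenerate, so it has two simple zeros on
this line. A small circle around one of them has $\chi_B=-1$ and
$\chi_\alpha=1$.

\smallskip\noindent
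\emph{Step 2: $\kappa_B$ is not identically zero.}
Let $\tilde X$ be the finite covering of $X^\circ$ with fundamental group
$G_1$. The functions $z_B$ and $\bar z_B$ are single-valued on $\tilde X$.
They are algebraically independent, because the four points of $B$ are
generic. Hence $\tilde X$ contains an irreducible algebraic curve on which
$\bar z_B$ is constant and $z_B$ is not.

After removing finitely many points, this curve is a finite covering of a
punctured $z_B$-plane. For some $d\ge1$, the $d$-th powers of simple loops
around $z_B=0$ and $z_B=1$ therefore lift to closed loops on it. The first
adds $2\pi\mathrm{i}d$ to $\log z_B$. The second adds
$\pm2\pi\mathrm{i}d\log z_B$ to $\Li(z_B)$. Their commutator shifts
$\Li(z_B)$ by $\pm(2\pi\mathrm{i}d)^2$ and leaves $\Li(\bar z_B)$ unchanged.
Transported to the base point, it is an element of $G_2$ with
$\kappa_B\ne0$.

\smallskip\noindent
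\emph{Step 3: isolating $B$.}
Since $G_2$ fixes $\cR$, equation (\ref{eq:act}) implies
$$
\kappa_\alpha(\gamma^{-1}\eta\gamma)=\chi_\alpha(\gamma)\,\kappa_\alpha(\eta).
$$
So $E$ is invariant under the diagonal matrices
$\mathrm{diag}(\chi_\alpha(\gamma))$. Average these matrices over the finite
group $G/G_1$ with weight $\chi_B(\gamma)$. By Step 1 and the orthogonality
of characters, the result is the projector onto the coordinate $B$. By
Step 2 this projector does not annihilate $E$. Thus $E$ contains the unit
vector of $B$.
\end{proof}

\subsection{Proof of the optimal count}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Almost all real kinematics are covered by countably many connected open
patches on which $L$ is analytic. Fix such a patch. Its real dimension
equals the complex dimension of $X$, so it contains a point
$x_0\in X^\circ$ at which Lemma~\ref{lem:cuts} holds. Write
$\mathcal{A}=\mathcal{A}(x_0)$.

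Suppose a polynomial $Q$ does not vanish identically on $\mathcal{A}$. By
Lemma~\ref{lem:mono}, the analytic function $Q(L(x))$ is not identically
zero. Hence
\begin{equation}
\label{eq:ae}
Q(L(x))\ne0\quad\text{almost everywhere on the patch.}
\end{equation}

(a) For $r\le n-4$, Lemma~\ref{lem:cuts} gives $\mathcal{A}=P_r^*$. Apply
(\ref{eq:ae}) to $Q_0$ from (\ref{eq:AH}) and to a non-zero polynomial that
vanishes on $\bar S_{g-1}$. The first gives $s(L)\le g$ and the second gives
$\us(L)\ge g$.

(b) For $r\ge n-4$, Lemma~\ref{lem:cuts} gives $\dim\mathcal{A}=b$. If
$5R<b$, then by (\ref{eq:dim}) some polynomial vanishes on $\bar S_R$ but
not on $\mathcal{A}$. By (\ref{eq:ae}), $L\notin\bar S_R$ almost everywhere.
This is the lower bound.

For the upper bound, note that evaluations span $P_r^*$. We can thus choose
$M-b$ of them that span $P_r^*$ together with the $\ell_B(x_0)$. Some linear
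combination $Y$ of these evaluations then has the property that $Q_0$ does
not vanish identically on $\mathcal{A}+Y$. Applying (\ref{eq:ae}) to
$Q_0(\,\cdot+Y)$ shows that $L+Y\in S_g$ almost everywhere. Subtracting $Y$
gives a rule for $L$ with at most $g+M-b$ nodes.

Finally, both $M(r)$ and $b$ equal $n^4/24+O(n^3)$ in this range of ranks.
\end{proof}

\subsection{Masses, low multiplicities and expansions}
\label{sect:ext}

\begin{itemize}
\item
The off-shell statements of Theorem~\ref{th:opt} hold for any fixed masses
$m_j^2\ge0$, at almost all Euclidean momenta and almost everywhere on each
analytic continuation. To see this, note that for distinct Euclidean $x_j$,
$n\ge5$ and $r\le n$ the integral converges. By dominated convergence it
tends to the massless one as the masses go to zero. The finitely many
inequalities (\ref{eq:ae}) used in the proof therefore hold at some $x$ for
masses $m_j/\sigma$, with $\sigma$ large.

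Rescaling $q$ by $\sigma$ turns this into masses $m_j$ at momenta
$\sigma x$. The rescaling acts on $P_r^*$ by a linear automorphism that
preserves every $S_R$, so we again obtain suitable polynomials that do not
vanish at $L$. The claim follows since $L$ is analytic on the connected set
of configurations with distinct $x_j$.

\item
For small $n$ the classical cubature bound \cite{Stroud} is stronger than
$b/5$. For distinct Euclidean $x_j$ and $r<2n-4$, the functional $L$ is, up
to a sign, integration against a positive weight. The bilinear form
$L(N_1N_2)$ on $P_{\lfloor r/2\rfloor}$ is then non-degenerate. For
$L\in\bar S_R$ its rank is at most $R$, so
\begin{equation}
\label{eq:cat}
\us(L)\ge M(\lfloor r/2\rfloor).
\end{equation}
For $r=2$ and $r=4$ the right-hand side equals $g(r)$. In particular,
$\us(L)=15$ for every such rank-four integral with $n\ge5$.

\item
Laurent expansions of the numerator, as used by Ninja \cite{Ninja}, cannot
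lower the power $n^4$. Allow finitely many types of call, each depending
algebraically on at most $p$ parameters and returning at most $\nu$ linear
functionals of $N$. The functionals obtainable from $R$ calls form a set of
dimension at most $(p+\nu)R$. The proofs of Lemma~\ref{lem:query} and
Theorem~\ref{th:opt}(b) then give $R\ge b/(p+\nu)$.
\end{itemize}

\section{Comparison with Existing Methods}

At maximal rank, the four-dimensional OPP decomposition has 2, 7, 9 and 5
coefficients per box, triangle, bubble and tadpole \cite{OPP}. A complete
fit, as in CutTools \cite{CutTools}, thus takes
$$
2\binom n4+7\binom n3+9\binom n2+5n
$$
samples. Samurai \cite{Samurai} fits further coefficients that depend on the
extra-dimensional part of the loop momentum. Ninja replaces the samples on
the lower cuts by expansions but keeps two per box, which is still
$n^4/12+O(n^3)$. Tensorial reconstruction takes $M(n)$ samples \cite{HORT},
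the smallest general count for plain numerator calls that we know of.
Table~\ref{tab:count} compares these numbers with ours.

\begin{table}[h]
\caption{\label{tab:count}Numerator calls per helicity configuration for an
$n$-point integral of rank $n$. The third and fourth rows hold for all
kinematics. In the last row, the numerical entries are the bound
(\ref{eq:cat}) for Euclidean off-shell momenta, and the large-$n$ entry is
Theorem~\ref{th:opt}(b).}
\begin{center}
\begin{tabular}{lrrrrrrc}
\hline
$n$                          &  3 &   4 &   5 &   6 &   7 &   8 & large $n$ \\
\hline
OPP                          & 49 & 104 & 195 & 335 & 539 & 824 & $n^4/12$ \\
Tensorial reconstruction     & 35 &  70 & 126 & 210 & 330 & 495 & $n^4/24$ \\
Exact rule (\ref{eq:nodes})  & 16 &  30 &  52 &  84 & 132 & 198 & $n^4/60$ \\
Any prescribed accuracy, $g$ &  8 &  15 &  26 &  42 &  66 &  99 & $n^4/120$ \\
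Lower bound                  & -- &  -- &  15 &  35 &  35 &  70 & $n^4/120$ \\
\hline
\end{tabular}
\end{center}
\end{table}

The comparison has the following limits.
\begin{itemize}
\item
The cost bound of Theorem~\ref{th:rule} covers the rule with $2g$ nodes.
Finding a rule with $g$ nodes, or the optimal rule of
Theorem~\ref{th:opt}, means solving the polynomial system (\ref{eq:rule}),
for instance by homotopy continuation \cite{HOOS}. This is done once for all
helicities, but we prove no bound on its cost or on the size of the weights.

\item
At $r=n$ we determine the optimum only to leading order in $n$. For the
rank-six Euclidean hexagon we have $35\le\us\le42$ and $35\le s\le84$.

\item
The lower bounds concern algorithms that treat the numerator as a subroutine
of given rank, as the OPP libraries do. They do not constrain methods that
use its internal structure, such as the open-loop recursion
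\cite{OL,OTF,Pepper}, and we claim no speed-up over those. Since our nodes
depend on the denominators, they are shared only among diagrams with the
same denominators.
\end{itemize}

\section{Summary}

The helicity loop of a sampling-based one-loop calculation can be reduced to
a weighted sum of numerator values, with all nodes and weights computed
beforehand. An explicit rule does this for all kinematics, and needs 84
values for a rank-six hexagon instead of the 335 of OPP or the 210 of
tensorial reconstruction. For generic off-shell momenta and rank $r\le n-4$
the optimal number is exactly $g(r)$. For generic massless integrals of rank
$n$, on or off shell, it is $n^4/120+O(n^3)$. This is asymptotically ten
times fewer than OPP and five times fewer than tensorial reconstruction.

\section*{References}
\raggedright
\end{document}
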